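\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\M{{\cal M}}
\def\G{{\cal G}}
\def\A{{\cal A}}
\def\X{{\cal X}}
\def\Z{{\cal Z}}
\def\R{{\cal R}}
\def\V{{\cal V}}
\def\LL{{\cal L}}
\def\J{{\cal J}}
\def\OO{{\cal O}}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\fu{\mathfrak u}
\def\so{\mathfrak{so}}
\def\la{\langle}
\def\ra{\rangle}
\def\Tr{{\rm Tr}\,}
\begin{document}

\begin{center}
{\Large\bf Maximal Israel--Wilson--Perj\'es Classes\\ in Heterotic String Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify all consistent relations among the matrix Ernst potentials, linear or not, that force the three--metric to be flat in heterotic string theory reduced on a torus from $D=d+3$ dimensions with $n$ Abelian vectors. The resulting classes of solutions have dimension at most $4d+2n-4$, which is $56$ for the critical string. Six nilpotent classes reach this bound and reduce to chains of Poisson equations. A sign condition at the horizons then confines the black hole solutions of every class to six smaller ones, with at most $3d+2n-1$ harmonic functions ($52$ for the critical string). We construct regular dyonic multicenter black holes that attain this number. The same method applies to $N=8$ supergravity. There it shows that Bossard's maximal nilpotent algebras contain no black holes beyond the BPS, almost--BPS and composite non--BPS systems, which answers a question he left open.
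\end{abstract}

\section{Introduction}

Stationary solutions with a flat three--metric are the main source of explicit multi--black hole configurations in string theory. Their prototype is the Israel--Wilson--Perj\'es (IWP) class of Einstein--Maxwell theory \cite{iwp}. Herrera-Aguilar and Kechkin \cite{hk} carried it over to the heterotic string by postulating a linear relation between two matrix Ernst potentials. In its final form \cite{hk2,k} their class contains $2(d+1)$ harmonic functions, that is, $16$ for the critical string. The supersymmetric class contains $48$ \cite{b4}.

Geometrically, such an ansatz selects a totally geodesic null submanifold of the target space of the three--dimensional sigma model \cite{cl,gib}. We shall call any such submanifold an {\it IWP class}. The classes given by linear superposition were studied in \cite{bn,b4}, where regularity was shown to exclude the higher nilpotent orbits. Interacting non--BPS black holes do need higher orbits. They are described by the almost--BPS \cite{gk} and composite non--BPS \cite{br} systems; see also \cite{bk,fs,st}. Bossard and Ruef \cite{br} derived these systems in the STU model by assuming that the fields lie in a nilpotent subalgebra. Bossard \cite{b8} extended them to $N=8$ supergravity, with $44$ functions each. He also found larger nilpotent algebras, including versions relevant to $N=4$ supergravity, and left open whether they describe further black holes.

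In this paper we determine all IWP classes of the heterotic theory, without assuming linearity or nilpotency. We then find the sharp bound on the number of functions that black holes can use, and we answer Bossard's question in the negative for both the heterotic and the maximal theory. The main observation is that near a horizon the coset matrix may diverge with only one sign, whereas the additional fields of the larger algebras make it diverge with the other. No spatial symmetry is assumed.

Secs.~2 and 3 recall the three--dimensional theory and its potentials. In Sec.~4 we classify the IWP classes (statement A), and in Sec.~5 we locate their black holes (statement B). Sec.~6 contains a dyonic solution showing that the bound of Sec.~5 is sharp (statement C). Sec.~7 treats $N=8$ supergravity (statement D). In Sec.~8 we discuss the scope of the results.

\section{The Three--Dimensional Theory}

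Consider the massless bosonic fields of the heterotic string in $d+3$ dimensions, independent of time and of $d-1$ toroidal coordinates. We take $d\geq3$ and $n\geq0$; theories with smaller $d$ are truncations of these. The critical string has $d=7$, $n=16$. After dualization the fields form a three--metric $g_{\mu\nu}$ and a symmetric matrix $\M$ \cite{sen,hk} with
\begin{equation}
\M\LL\M=\LL,\qquad
\LL=\begin{pmatrix}0&I_{d+1}&0\\ I_{d+1}&0&0\\0&0&-I_n\end{pmatrix}.
\end{equation}
The field equations are
\begin{equation}\label{eom}
\nabla(\M^{-1}\nabla\M)=0,\qquad
R_{\mu\nu}=\tfrac18\Tr(\M^{-1}\partial_\mu\M\,\M^{-1}\partial_\nu\M).
\end{equation}
The vacuum is $\M_\infty={\rm diag}(\Sigma,\Sigma,I_n)$, with $\Sigma={\rm diag}(-1,-1,1,\dots,1)$.

We shall need the standard relation to the four--dimensional fields \cite{bmg,sen,k}. Let $\pi_1,\pi_2$ be the first two coordinate vectors and $\Pi$ their span. Write a column as $a=(a_+,a_0,a_-)$, where $a_+\in\Pi$, $a_-\in\LL\Pi$, and $a_0$ collects the other components. Then
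\begin{equation}\label{iwa}
\M=\V^T{\rm diag}(-F,\,M_4,\,-F^{-1})\,\V,\qquad (\V a)_0=a_0+\zeta a_- .
\end{equation}
The matrix $\V$ is block unitriangular; it contains the electric and magnetic potentials $\zeta$ and the twist potential. The moduli matrix $M_4$ and the $2\times2$ matrix $F$ are positive definite. The Einstein metric is
\begin{equation}\label{met}
ds^2=-f(dt+\omega)^2+f^{-1}g_{\mu\nu}dx^\mu dx^\nu ,
\end{equation}
where
\begin{equation}\label{tw}
f^{-2}=\det F,\qquad *d\omega=\pi_1^T\M\LL\,d\M\,\pi_2
\end{equation}
for a suitable orientation. The axion--dilaton matrix is $fF$.

\section{Matrix Ernst Potentials}

In terms of the matrix Ernst potentials $\X$ and $\A$ of \cite{hk},
\begin{equation}
\M=\R^T\G^{-1}\R-\LL,\qquad \R=(I_{d+1},\X,\A),\qquad 2\G=\X+\X^T-\A\A^T .
\end{equation}
It is convenient to measure everything against the vacuum. Put
\begin{equation}
\la a,b\ra=-a^T\M_\infty b,\qquad \sigma=\LL\M_\infty,\qquad S=\M_\infty^{-1}\M .
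\end{equation}
Adjoints and orthogonality will refer to $\la\,,\ra$. Both $\sigma$ and $S$ are self--adjoint, $\sigma^2=1$, and $\sigma S\sigma=S^{-1}$. The $+1$ and $-1$ eigenspaces of $\sigma$ are
\begin{equation}
U=\{(u,\Sigma u,0)/\sqrt2\},\qquad W=\{(w,-\Sigma w,\sqrt2\,s)/\sqrt2\}.
\end{equation}
They have signatures $(2,d-1)$ and $(2,d-1+n)$, with two positive directions each. We have $\sqrt2\,\pi_i=u_i+w_i$, where $u_1,u_2\in U$ and $w_1,w_2\in W$ are positive and orthonormal. The group $O(U)\times O(W)$ is the group of charging symmetries.

Let $\fp$ be the space of self--adjoint operators that interchange $U$ and $W$. It is the tangent space of the target at the vacuum. It is spanned by the operators
\[
u\odot w=u\la w,\cdot\ra+w\la u,\cdot\ra ,\qquad u\in U,\ w\in W .
\]
Since $\Tr(u\odot w)^2=2\la u,u\ra\la w,w\ra$, the target metric $\Tr XY$ has exactly $4d+2n-4$ negative directions.

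We parametrize $S$ by $Z\in\fp$:
\begin{equation}\label{cay}
S=\frac{1+Z}{1-Z},\qquad S^{-1}\nabla S=2(1+Z)^{-1}\nabla Z\,(1-Z)^{-1}.
\end{equation}
The first equation (\ref{eom}) becomes
\begin{equation}\label{Z}
\nabla^2Z+2\,\nabla Z\,Z(1-Z^2)^{-1}\nabla Z=0 .
\end{equation}
The $-1$ eigenspace of $\sigma S=\LL\M$ equals both $(1-Z)W$ and $\ker\R$. Comparing the two, one finds that the block $W\to U$ of $Z$ is $\Sigma\Z$, where
\begin{equation}
\Z=(\Z_1,\Z_2)=\left(2(\X+\Sigma)^{-1}-\Sigma,\ \sqrt2\,(\X+\Sigma)^{-1}\A\right)
\end{equation}
is the potential introduced in \cite{hk2,k}. The ansatz of \cite{hk} is $\A=(\Sigma-\X)b$ with $bb^T=-\Sigma/2$, or $\Z=\Z_1(I,\sqrt2\,\Sigma b)$. For real fields it implies that $Z$ maps $U$ into a fixed null plane of $W$.

\section{Generalized Israel--Wilson--Perj\'es Classes}

A set of relations among $\X$ and $\A$ that hold in the vacuum defines a submanifold of the target. The relations are a consistent truncation when this submanifold is totally geodesic. They force $R_{\mu\nu}=0$ when it is null. Such a submanifold is locally $S=\exp\fm$, where the subspace $\fm\subset\fp$ satisfies
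\begin{equation}\label{lts}
[[\fm,\fm],\fm]\subset\fm,\qquad \Tr XY=0\quad(X,Y\in\fm).
\end{equation}
From now on an IWP class is a solution $\fm$ of (\ref{lts}). A field with $S\to1$ at infinity {\it belongs} to the class if $\ln S\in\fm$ in the asymptotic region. Because $\fm$ is null, $\dim\fm\leq4d+2n-4$.

To solve (\ref{lts}), consider the Lie algebra $\fs=\fm+[\fm,\fm]$. Let $X,Y\in\fm$ and $T\in[\fm,\fm]$. Then $\Tr XT=0$, since $XT$ interchanges $U$ and $W$, and $\Tr[X,Y]T=\Tr X[Y,T]=0$. Thus the trace form vanishes on all of $\fs$. By Cartan's criterion $\fs$ is solvable, and by Lie's theorem it is triangular in some complex basis.

Choose a chain of null subspaces $0=I_0\subset I_1\subset\dots\subset I_r=I$, invariant under $\fm$ and $\sigma$, that can be neither refined nor prolonged. The flag
\begin{equation}\label{flag}
0\subset I_1\subset\dots\subset I_r\subset I_r^\perp\subset\dots\subset I_1^\perp\subset U\oplus W
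\end{equation}
is then invariant. We claim that $\fm$ acts on each successive quotient $B$ by commuting semisimple operators.

Indeed, the associative algebra generated by $\fm$ on $B$ is triangular over $\mathbb C$. Its nilpotent elements therefore form a nilpotent ideal $\J$, which contains all commutators and is preserved by conjugation with $\sigma$. It suffices to show that $\J=0$.
\begin{itemize}
\item If $B=I_j/I_{j-1}$, then $\J B$ is a proper invariant subspace. It vanishes because the chain cannot be refined.
\item If $B=I^\perp/I$, then $\J$ is also closed under adjoints. Suppose that $\J^k\neq0=\J^{k+1}$ with $k\geq1$. Then $\la\J^kB,\J^kB\ra=\la B,\J^{2k}B\ra=0$, and $\J^kB$ would prolong the chain.
\item The remaining quotients are dual to those of the first kind.
\end{itemize}

Let $\fn$ be the space of elements of $\fp$ that map each member of (\ref{flag}) into the preceding one. Split the flag compatibly with $\sigma$ and $\la\,,\ra$, and let $\fa\subset\fp$ consist of the block diagonal parts of the elements of $\fm$. Traces of products depend only on these parts, so
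\begin{equation}\label{an}
\fm\subset\fa\oplus\fn,\qquad \fa\ \mbox{ commutative, semisimple and null}.
\end{equation}
Conversely, take any $\sigma$--invariant flag (\ref{flag}) and any block diagonal $\fa$ with these three properties. Then $\fa\oplus\fn$ solves (\ref{lts}), because its triple commutators lie in $\fn$.

Suppose now that all elements of $\fm$ are nilpotent, so that $\fa=0$. By maximality of the chain, each $I_j/I_{j-1}$ is spanned by one vector $v_j$ from $U$ or from $W$. Also, neither the $U$ part nor the $W$ part of $I^\perp/I$ contains a nonzero null vector. Hence $r=4$, with two of the $v_j$ in $U$ and two in $W$.

We record their order as a word $\tau$ in the letters $U,W$, and we also allow shorter words. For each word choose independent, mutually orthogonal null vectors $v_j$ in the indicated spaces. By Witt's theorem the choice is unique up to charging symmetries. The corresponding space $\fn=\fn_\tau$ consists of the operators
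\begin{equation}\label{word}
Z=\sum_j v_j\odot h_j,\qquad \la h_j,v_i\ra=0\quad(i<j),
\end{equation}
where $h_j\in W$ if $v_j\in U$ and vice versa. This follows by induction: an element of $\fp$ that kills $v_1$ and induces zero on $v_1^\perp/v_1$ has the form $v_1\odot h_1$. Each pair of unlike letters gives one constraint in (\ref{word}) and one redundancy $v_i\odot v_j=v_j\odot v_i$. A word with $p$ letters $U$ and $q$ letters $W$ therefore has
\begin{equation}\label{dim}
\dim\fn_\tau=p(d+1+n)+q(d+1)-2pq .
\end{equation}
For $p=q=2$ this is $4d+2n-4$.

These classes are integrated as follows. Give $v_j$ the weight $r+1-j$, its dual null vector the opposite weight, and the remaining directions weight zero. Then $Z=\sum_{g\geq1}Z_g$, where $Z_g$ raises the weight by $g$, and (\ref{Z}) becomes the finite system
\begin{equation}\label{chain}
\nabla^2Z_g=-2\left[\nabla Z\,(Z+Z^3+Z^5+\cdots)\,\nabla Z\right]_g
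\end{equation}
in Euclidean space. The right side lies in $\fn_\tau$ and involves only the $Z_{g'}$ with $g'\leq g-2$. Each component thus obeys a Poisson equation with a known source and contributes one free harmonic function. We have proved:

\medskip\noindent
{\bf A.} {\it The IWP classes are the spaces $\fa\oplus\fn$ of (\ref{an}) and their subclasses. Their dimension is at most $4d+2n-4$. Up to charging symmetries, each nilpotent class lies in one of the six classes
\[
UUWW,\quad UWUW,\quad WUUW,\quad WWUU,\quad WUWU,\quad UWWU .
\]
All six attain the bound and are solved by (\ref{chain}).}

\section{Black Hole Classes}

Consider a solution that is smooth on flat $\mathbb R^3$ minus finitely many centers, with $S\to1$ at infinity. From here on $r$ denotes the distance to a center. We call the solution {\it admissible} if near each center
\begin{equation}\label{adm}
|S|\leq Cr^{-\kappa},\qquad \la a,Sa\ra\geq-o(r^{-2})\quad\mbox{for every constant }a,
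\end{equation}
with some constants $C,\kappa$.

Regular extremal black holes, static or under--rotating, are admissible. At their horizons $f$ vanishes like $r^2$, while the four--dimensional scalars and the potentials stay bounded. Equation (\ref{iwa}) then gives the first condition. Since $F$ is positive, it also gives
\[
\la a,Sa\ra=-a^T\M a\geq-(a_0+\zeta a_-)^TM_4(a_0+\zeta a_-)\geq-{\rm const}.
\]

We shall use the following elementary fact. A harmonic function that is $o(1/r)$ at each center has removable singularities; if it also tends to zero at infinity, it vanishes identically. Note too that $S$ is real analytic, since it solves an analytic elliptic system.

Let an admissible solution belong to a class $\fm$. We first show that $\fm$ may be taken nilpotent. In a complex basis in which $\fs$ is triangular, $S$ is triangular far away, and hence everywhere. The domain is simply connected, so the diagonal entries of $S$ are $e^{\lambda_j}$, with $\lambda_j\to0$ at infinity. By (\ref{eom}) the $\lambda_j$ are harmonic. Both $S$ and $S^{-1}=\sigma S\sigma$ obey the first bound in (\ref{adm}). Thus ${\rm Re}\,\lambda_j=O(\ln r)$, and so ${\rm Re}\,\lambda_j=0$. Far away we have
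\[
\sum_j\lambda_j^2=\Tr(\ln S)^2=0 ,
\]
so the imaginary parts vanish too. The solution therefore belongs to the subclass of $\fm$ formed by the elements with zero diagonal. By statement A and analyticity, $Z$ is defined everywhere and lies in $\fn_\tau$ for some four--letter word $\tau$.

Next we show that the last run of equal letters in $\tau$ can be deleted. Suppose that it consists of letters $W$; the other case is symmetric. Let $\tau'$ be the word that remains, and $I'$ the span of its vectors. Since $\tau'$ contains both letters $U$, the $U$ part of $I'^\perp/I'$ is a {\it negative definite} space $U_0$.

The operator induced by $Z$ on $I'^\perp/I'$ also solves (\ref{Z}). It has the form
\[
Z'=\sum v_j\odot h_j,\qquad h_j\in U_0 ,
\]
with the sum taken over the deleted letters. Any product of three operators of this form is zero, so the $h_j$ are harmonic. Fix a deleted index $j$ and choose $a\in W$ with $\la a,v_i\ra=\delta_{ij}$ for all $i$. Then $a\in I'^\perp$ and $Z'a=h_j$, and (\ref{cay}) gives the exact identity
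\begin{equation}\label{key}
\la a,Sa\ra=\la a,a\ra-2|h_j|^2,\qquad |h_j|^2\equiv-\la h_j,h_j\ra\geq0 .
\end{equation}
No other component of $Z$ enters (\ref{key}), so none can compensate a pole of $h_j$. The second bound in (\ref{adm}) yields $h_j=o(1/r)$ at every center. Hence $h_j=0$ and $Z\in\fn_{\tau'}$. With (\ref{dim}) we obtain:

\medskip\noindent
{\bf B.} {\it An admissible solution that belongs to any IWP class belongs, up to charging symmetries, to one of the following six classes.}
\begin{center}
\begin{tabular}{lccl}
word & harmonic functions & $d=7,\ n=16$ & type\\ \hline
$UU$ & $2(d+1+n)$ & 48 & BPS\\
$WW$ & $2(d+1)$ & 16 & the class of \cite{hk,k}\\
$UWU$ & $3d+2n-1$ & 52 & almost--BPS\\
$WUW$ & $3d+n-1$ & 36 & almost--BPS\\
$WUU$ & $3d+2n-1$ & 52 & composite non--BPS\\
$UWW$ & $3d+n-1$ & 36 & composite non--BPS
\end{tabular}
\end{center}
The last four names refer to the systems of \cite{br} to which these classes reduce in the STU model, $d=3$, $n=0$.

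\section{Non--BPS Dyonic Solution}

In this section we construct regular black holes that need the whole class $WUU$. Its null vectors are $c\in W$ and $e_1,e_2\in U$. We take $c=w_1+w_1'$ and $e_\alpha=u_\alpha+u_\alpha'$, where the primed vectors are negative, orthonormal, and orthogonal to the unprimed ones. Let $U_0\subset U$ be the complement of the $u_\alpha,e_\alpha$, and $W_0\subset W$ the complement of $w_1,c$. The space $W_0$ has signature $(1,d-2+n)$ and contains $w_2$; we denote its product by a dot.

Write $Z=c\odot Y+e_\alpha\odot H_\alpha$, with summation over $\alpha=1,2$, and set
\begin{gather}
H_1=K,\qquad H_2=L-w_2,\qquad Y=(\ell-1)u_1+ku_2+y+z_\alpha e_\alpha,\nonumber\\
z_1=\tfrac12(V-\ell-\ell K^2)+k\,w_2\!\cdot\!K,\qquad
z_2=\mu-\ell L\!\cdot\!K+k(w_2\!\cdot\!L-1).\label{par}
\end{gather}
Here $K,L\in W_0$, $y\in U_0$, and $\ell,k,V,\mu$ are scalars. Equation (\ref{Z}) says that $K,L,\ell,k,y$ are harmonic and that
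\[
\nabla^2z_\alpha=-2\nabla H_\alpha\cdot(H_1\nabla\ell+H_2\nabla k).
\]
In terms of $V$ and $\mu$ this reads
\begin{equation}\label{sys}
\nabla^2V=2\ell\,\nabla K\!\cdot\!\nabla K-4(L\!\cdot\!\nabla K)\nabla k,\qquad
\nabla^2\mu=\nabla\left(2\ell L\!\cdot\!\nabla K-L^2\nabla k\right).
\end{equation}

Since $Z^5=0$, the series for $S$ terminates. For $a=u+w$, let $w_0$ be the $W_0$ part of $w$ and put $b=u+\la c,w\ra Y$. Then
\begin{equation}\label{S}
\la a,Sa\ra=\la a,a\ra-2\la u,u\ra-2w_0^2+2\la b,b\ra+2\left(w_0+\la e_\alpha,b\ra H_\alpha\right)^2 .
\end{equation}
For $F_{ij}=\la\pi_i,S\pi_j\ra$ this gives
\[
F_{22}=L^2,\qquad F_{12}=\mu+kL^2,\qquad F_{11}=\ell V-|y|^2+2k\mu+k^2L^2 .
\]
By (\ref{cay}), the current in (\ref{tw}) is $-\la\sigma m_1,dZ\,m_2\ra$, where $m_i=(1-Z)^{-1}(u_i+w_i)$. Put $T=\ell H_1+kH_2$. Up to multiples of $c$, which drop out,
\[
m_1=u_1+Y+(H_\alpha\!\cdot\!T)e_\alpha+w_1+T,\qquad m_2=u_2+(H_\alpha\!\cdot\!L)e_\alpha+L .
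\]
The metric is therefore determined by
\begin{equation}\label{fo}
f^{-2}=(\ell V-|y|^2)L^2-\mu^2,\qquad *d\omega=d\mu-2\ell L\!\cdot\!dK+L^2dk .
\end{equation}
For $y=0$ this is the composite non--BPS system of \cite{br,b8,bk}, and our choice of poles below follows those papers. Equations (\ref{sys}) and (\ref{fo}) are invariant under
\begin{equation}\label{sym}
\tilde K=K-\eta L,\quad \tilde k=k+\eta\ell,\quad \tilde\mu=\mu-\eta\ell L^2,\quad
\tilde V=V-2\eta\mu+\eta^2\ell L^2
\end{equation}
for constant $\eta$.

Take any distinct points $x_A$ and put $r_A=|x-x_A|$. Attach to each point a timelike vector $p_A\in W_0$ in the cone of $w_2$, a vector $y_A\in U_0$, and numbers $t_A,\ell_A,V_A$ with $\ell_A>0$ and $\ell_AV_A>|y_A|^2$. With a small parameter $\epsilon$, let
\begin{gather}
L=w_2+\sum\frac{p_A}{r_A},\qquad \ell=1+\sum\frac{\ell_A}{r_A},\qquad y=\sum\frac{y_A}{r_A},\nonumber\\
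K=\epsilon\sum\frac{t_Ap_A}{r_A},\qquad k=-\epsilon\sum\frac{t_A\ell_A}{r_A}.\label{harm}
\end{gather}

\medskip\noindent{\it The functions $\mu$ and $V$.}
Near $x_A$ apply (\ref{sym}) with $\eta=\epsilon t_A$. Then $\tilde K$ and $\tilde k$ belong to the ring $\OO$ of functions analytic at $x_A$. For a homogeneous harmonic polynomial $h_l$ of degree $l$,
\[
\nabla^2(r^jh_l)=j(j+2l+1)\,r^{j-2}h_l .
\]
Expanding in the $r^{2i}h_l$, we see that $\nabla^2$ maps $\OO$ onto $\OO$ and $r\OO$ onto $r^{-1}\OO$. Now
\[
2\ell L\!\cdot\!\nabla\tilde K-L^2\nabla\tilde k\in r^{-2}\nabla\Phi+r^{-1}\OO+\OO ,
\]
where $\Phi=2\ell_Ap_A\!\cdot\!\tilde K-p_A^2\tilde k=\sum_l\Phi_l$ is harmonic. The source of $\tilde V$ lies in $r^{-1}\OO+\OO$. Hence (\ref{sys}) has local solutions
\begin{equation}\label{loc}
\tilde\mu\in\sum_{l\geq1}\frac{l}{2l-1}\frac{\Phi_l}{r^2}+r^{-1}\OO+\OO,\qquad
\tilde V\in\frac{V_A}{r}+r\OO+\OO .
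\end{equation}

Multiply the local solutions for $\mu$ by cutoff functions and add them. The remaining source is smooth, vanishes near the centers and is $O(|x|^{-4})$. Adding its Newtonian potential gives a global solution with $\mu\to0$. We then add multiples of the $1/r_A$ so that $d\omega$ has zero flux at every center, which removes all NUT charges. The same gluing gives a global $V$ with $V\to1$. These steps preserve (\ref{loc}) and are linear in the sources. Thus $\mu$ and $d\omega$ are proportional to $\epsilon$, while $V-V_0$ is proportional to $\epsilon^2$, where $V_0=1+\sum V_A/r_A$.

\medskip\noindent{\it The exterior region.}
Near a center, ``smooth'' will mean smooth in polar coordinates up to $r=0$. By (\ref{loc}), $r^2$ times the vector $*d\omega$ is smooth. It is radial at $r=0$, since $\nabla(\Phi_1/r^2)-r^{-2}\nabla\Phi_1$ is radial. So $d\omega$ is a smooth two--form. All its periods vanish, and we can choose a global $\omega$, proportional to $\epsilon$, that is smooth at the centers and $o(1/|x|)$ at infinity. Its Euclidean norm satisfies $|\omega|^2\leq C\epsilon^2(1+\sum r_A^{-2})$. From (\ref{fo})--(\ref{loc}),
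\[
f^{-2}=(\ell V_0-|y|^2)L^2+\epsilon^2\,O\!\left(1+\sum r_A^{-3}\right).
\]
Each factor in the first term is the Lorentzian square of a sum of timelike vectors in one cone. That term therefore exceeds a positive multiple of $1+\sum r_A^{-4}$. For small $\epsilon$ it follows that $f^{-2}>|\omega|^2$ everywhere. Hence $F$ is positive definite, the four--dimensional fields are regular, and $t$ is a time function. In particular there are no closed causal curves.

\medskip\noindent{\it The horizons.}
By (\ref{loc}), $r^4f^{-2}$ is smooth and equals $s^2+s'r+O(r^2)$, where $s'$ is constant and $s^2=(\ell_AV_A-|y_A|^2)p_A^2$. The substitution
\[
dt=dv-\left(\frac{s}{r^2}+\frac{s'}{2sr}\right)dr
\]
makes (\ref{met}) smooth and nondegenerate at $r=0$. This surface is an extremal horizon of area $4\pi s$.

To check the matter fields, say that a function has order $j$ if it is $r^j$ times a smooth function that is constant on $r=0$. Put $e=e_2+\eta e_1$. From (\ref{par}) and (\ref{sym}),
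\begin{gather*}
\la e_\alpha,b\ra H_\alpha=\la e_1,b\ra\tilde K+\la e,b\ra L-\la e_2,b\ra w_2,\qquad \la e,Y\ra=\tilde k-\eta,\\
z_2=\tilde\mu-\ell L\!\cdot\!\tilde K+k(w_2\!\cdot\!L-1),\\
z_1-\eta z_2=\tfrac12(\tilde V-\ell-\ell\tilde K^2)+k(w_2\!\cdot\!\tilde K+\eta).
\end{gather*}
So $z_2$ has order $-2$ and $Y-z_2e$ has order $-1$. Let $\Pi_A$ be the null plane spanned by $c$ and $e$. Set $j(a)=1$ on $\Pi_A$, $j(a)=0$ on the rest of $\Pi_A^\perp$, and $j(a)=-1$ otherwise. Then (\ref{S}) shows that $\la a,Sa'\ra$ has order $j(a)+j(a')$.

Since $\Pi\cap\Pi_A^\perp=0$, a constant shift of the potentials turns $\Pi_A$ into $\LL\Pi$. Comparison with (\ref{iwa}) then shows that $fF$, $M_4$ and $\zeta/r$ have order zero. Thus the scalars and the two--forms $d\zeta\wedge(dt+\omega)$ are smooth at the horizon. So are the field strengths, which are combinations of these forms and their duals.

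\medskip\noindent{\it The number of functions.}
The vectors $(p_A,t_Ap_A,\ell_A,t_A\ell_A,y_A)$ have $3d+2n-3$ components, which are linearly independent polynomials in the parameters. With at least that many centers and generic parameters, these vectors span. The components of (\ref{harm}), less their constant terms, are then linearly independent functions.

Now $\ln S=2Z+\frac23Z^3$, and $Z^3$ is a combination of the two operators $c\odot e_\alpha$. Hence the values of $\ln S$ in the asymptotic region span $\fn_{WUU}$ modulo these operators. The $c\odot e_\alpha$ commute with all of $\fn_{WUU}$, and
\[
\big[[c\odot u_1,\,e_1\odot w_2],\,e_\alpha\odot w_2\big]=c\odot e_\alpha .
\]
By (\ref{lts}), any class to which the solution belongs contains all of $\fn_{WUU}$. We have proved:

\medskip\noindent
{\bf C.} {\it At any $3d+2n-3$ or more distinct points one can place the centers of an asymptotically flat solution of class $WUU$ with smooth horizons, no NUT charges and no closed causal curves in the exterior, which belongs to no IWP class of dimension less than $3d+2n-1$.}

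\medskip\noindent
For the critical string, $50$ centers suffice to use all $52$ functions.

\section{Extension to Maximal Supergravity}

For $N=8$ supergravity the target is $E_{8(8)}/SO^*(16)$ \cite{bmg,b8}. Let $\theta$ be the involution of $\fg=\so^*(16)\oplus\fp$, let $B$ be the Killing form, and put $\la a,b\ra=-B(a,\theta b)$. We take the coset matrix $S$ in the adjoint representation, where $\fp$ acts by self--adjoint operators. IWP classes are again defined by (\ref{lts}).

The reduction from four dimensions grades $\fg$ as $1+56+134+56+1$, and the analogue of (\ref{iwa}) is
\[
\la a,Sa\ra=\sum_{j=-2}^{2}(-1)^jf^{-j}\,|(\V a)_j|^2 .
\]
Here $|\cdot|$ is a Euclidean norm, and $\V$ contains the four--dimensional scalars and the electromagnetic and twist potentials. By a {\it black hole solution} we mean a solution on punctured $\mathbb R^3$, with $S\to1$, such that near each center $\V$ and $f$ are bounded and $f^{-1}=O(r^{-\kappa})$. The odd terms of the sum are negative, and the term $j=2$ has rank one. Near a center, therefore,
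\begin{equation}\label{one}
\la a,S(x)a\ra\leq\rho_x(a)^2+C|a|^2
\end{equation}
for some linear form $\rho_x$.

Let such a solution belong to an IWP class. The solvability argument of Sec.~4 and the first step of Sec.~5 apply unchanged. So we may assume that $\fs=\fm+[\fm,\fm]$ consists of nilpotent elements.

We now use a theorem of Borel and Tits \cite{bt}: such a subalgebra lies in the nilradical $\fu$ of a real parabolic subalgebra that is preserved by every automorphism preserving $\fs$. In particular it is preserved by $\theta$. The canonical grading elements of this parabolic form a coset $h+\fu$, so by averaging we may take $\theta h=h$. By analyticity, $S=\exp{\rm ad}\,\xi$ everywhere, where $\xi\in\fp$ has only components of positive $h$--grade. An $SO^*(16)$ rotation brings $h$ into a fixed maximal split Abelian subspace $\ft\subset\so^*(16)$, which has dimension four.

The weights of $\ft$ follow from the standard decomposition
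\[
\fg=\so(4,4)\oplus\so(4,4)'\oplus(8_v,8_v)\oplus(8_s,8_s)\oplus(8_c,8_c).
\]
The first summand is the algebra of the STU truncation, and $\ft$ can be taken as a Cartan subalgebra of it. On the second summand $\theta$ is a Cartan involution, so $\la\,,\ra$ is positive there. In coordinates $\varepsilon_0,\dots,\varepsilon_3$ the nonzero weights are:
\begin{itemize}
\item $\pm2\varepsilon_i$, with multiplicity one, in $\so^*(16)$;
\item the sign vectors $(\pm1,\pm1,\pm1,\pm1)$, with multiplicity one, in $\fp$;
\item the short weights $\pm\varepsilon_i\pm\varepsilon_j$, with multiplicity eight, of which four dimensions lie in $\fp$.
\end{itemize}

The weights that occur in $\xi$ are positive on $h$, so they span a pointed cone. Let $\beta$ be one of them that lies on an edge of the cone. It is not a sum of two or more occurring weights, so by the field equation the component $\xi_\beta$ is harmonic. Similarly, $2\beta$ is such a sum only as $\beta+\beta$. The product $\la\,,\ra$ pairs opposite weights. For $a\in\fg_{-\beta}$ we thus obtain the counterpart of (\ref{key}):
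\begin{equation}\label{key8}
\la a,Sa\ra=\tfrac12\big\la[\xi_\beta,a],[\xi_\beta,a]\big\ra .
\end{equation}

Suppose that $\beta$ is short. By triality, $\fg_\beta$ and $\fg_{-\beta}$ can both be identified with the vector module of $\so(4,4)'$. Invariance of $B$ shows that the $\ft$ part of $[\xi_\beta,a]$ is proportional to $B(\xi_\beta,a)$, and that its $\so(4,4)'$ part is a fixed nonzero multiple of $\xi_\beta\wedge a$. At a given $x$ impose three linear conditions on $a$: $B(\xi_\beta,a)=0$, $\rho_x(a)=0$, and Euclidean orthogonality to $\xi_\beta$. In eight dimensions they have a solution with $|a|=1$. For this $a$ the right side of (\ref{key8}) is at least a fixed positive multiple of $|\xi_\beta|^2$. By (\ref{one}), $\xi_\beta$ is then bounded near each center. Hence $\xi_\beta=0$, a contradiction.

Every edge of the cone is therefore spanned by a sign vector. The Weyl group of $\so^*(16)$ acts on $\ft$ by signed permutations. After a small perturbation we may thus assume that $h$ is generic, with $h_0>h_1>h_2>h_3>0$. Of the eight numbers $h_0\pm h_1\pm h_2\pm h_3$, only the two numbers $h_0-h_1-h_2\pm h_3$ can be negative. According as none, one or both are negative, each sign vector has the same sign on $h$ as on
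\[
h_*=(1,0,0,0),\qquad(2,1,1,1)\qquad\mbox{or}\qquad(1,1,1,0).
\]
All the edges, and so all the weights of $\xi$, are positive on $h_*$.

In each case eight sign vectors are positive on $h_*$. The numbers of positive short weights are $6$, $9$ and $9$. The positive parts of $\fp$ thus have dimensions $32$, $44$ and $44$. These three gradings are the ones that define the BPS, almost--BPS and composite non--BPS systems \cite{br,b8}. We have proved:

\medskip\noindent
{\bf D.} {\it A black hole solution of $N=8$ supergravity that belongs to any IWP class belongs, up to $SO^*(16)$, to the BPS system with $32$ functions or to the almost--BPS or composite non--BPS system with $44$ functions.}

\medskip\noindent
In particular the three maximal algebras in Sec.~7 of \cite{b8} yield no further black holes. Neither does the locally BPS algebra, in agreement with the remark in \cite{b8} that its additional fields are sourced by strings.

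\section{Conclusions}

We have replaced the linear ansatz of \cite{hk} by a classification of all IWP classes. For the critical heterotic string the number of harmonic functions rises from $16$ in that ansatz, and $48$ in the BPS class, to the maximum of $56$. Black holes can use at most $52$ of them, and regular solutions using all $52$ exist. In maximal supergravity the three known systems contain the black holes of every IWP class.

Statements B and D assume that the solution belongs to some IWP class, and flatness of the three--metric alone does not imply this. To see why, take $d=7$. Pairing orthonormal vectors of $U$ and $W$ gives eight commuting operators $u\odot w$ that span a subspace of $\fp$ of signature $(4,4)$. The harmonic functions $\varphi_l=(x^1+ix^2)^l/|x|^{2l+1}$ form a geometric progression, and so satisfy
\[
d\varphi_0\,d\varphi_4-4\,d\varphi_1\,d\varphi_3+3\,(d\varphi_2)^2=0 .
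\]
The real part of this identity is a form of signature $(4,4)$ in the differentials of eight linearly independent real harmonic functions. Taking these functions as the components of $\ln S$ gives a solution of (\ref{eom}) with a flat three--metric and $S\to1$. It belongs to no IWP class, because the values of $\ln S$ span a subspace that is not null. This solution grows exponentially at the origin and is not admissible. We have not decided whether an admissible solution with a flat three--metric can lie outside all IWP classes.

\begin{thebibliography}{99}
\bibitem{iwp} Z. Perj\'es, Phys. Rev. Lett. {\bf 27} (1971) 1668; W. Israel and G.A. Wilson, J. Math. Phys. {\bf 13} (1972) 865.
\bibitem{hk} A. Herrera-Aguilar and O. Kechkin, ``Israel--Wilson--Perj\'es solutions in heterotic string theory'', hep-th/9806154.
\bibitem{hk2} A. Herrera-Aguilar and O. Kechkin, ``Charging symmetries and linearizing potentials for heterotic string in three dimensions'', hep-th/9811189.
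\bibitem{k} O.V. Kechkin, ``3D heterotic string theory: new approach and extremal solutions'', hep-th/0110206.
\bibitem{b4} G. Bossard, ``The extremal black holes of $N=4$ supergravity from $\so(8,2+n)$ nilpotent orbits'', arXiv:0906.1988.
\bibitem{cl} G. Cl\'ement, Gen. Rel. Grav. {\bf 18} (1986) 861; G. Cl\'ement and D.V. Gal'tsov, ``Stationary BPS solutions to dilaton--axion gravity'', hep-th/9607043.
\bibitem{gib} G.W. Gibbons, ``Supergravity vacua and solitons'', arXiv:1110.0918.
\bibitem{bn} G. Bossard and H. Nicolai, ``Multi-black holes from nilpotent Lie algebra orbits'', arXiv:0906.1987.
\bibitem{gk} K. Goldstein and S. Katmadas, ``Almost BPS black holes'', arXiv:0812.4183; I. Bena, S. Giusto, C. Ruef and N.P. Warner, ``Multi-center non-BPS black holes -- the solution'', arXiv:0908.2121.
\bibitem{br} G. Bossard and C. Ruef, ``Interacting non-BPS black holes'', arXiv:1106.5806.
\bibitem{bk} G. Bossard and S. Katmadas, ``Duality covariant multi-centre black hole systems'', arXiv:1304.6582; ``Non-BPS walls of marginal stability'', arXiv:1309.3236.
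\bibitem{fs} P. Fr\'e and A.S. Sorin, ``Extremal multicenter black holes: nilpotent orbits and Tits Satake universality classes'', arXiv:1205.1233.
\bibitem{st} J. Sakamoto and S. Tomizawa, ``Monodromy-matrix description of extremal multi-centered black holes'', arXiv:2604.05696.
\bibitem{b8} G. Bossard, ``Octonionic black holes'', arXiv:1203.0530.
\bibitem{sen} A. Sen, Nucl. Phys. {\bf B434} (1995) 179.
\bibitem{bmg} P. Breitenlohner, D. Maison and G.W. Gibbons, Commun. Math. Phys. {\bf 120} (1988) 295.
\bibitem{bt} A. Borel and J. Tits, ``\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I'', Invent. Math. {\bf 12} (1971) 95.
\end{thebibliography}

\end{document}
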